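# N=2 6-dimensional Supersymmetric $E_6$ Breaking on All Flat Orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract**

We classify the breaking of the 6-dimensional $N=2$ supersymmetric $E_6$ theory to the Standard Model times $U(1)$ factors on all 17 flat two-dimensional orbifolds. The constant gauge and $R$-symmetry twists are arbitrary and need not commute. Exactly eight orbifolds admit 4-dimensional $N=1$ models without colored chiral zero modes, and we find all their spectra. On the triangles $T^2/D_4$ and $T^2/D_6$, and on no other flat orbifold, we obtain $SU(3)\times SU(2)\times U(1)^2$, which has the lowest possible rank, with one pair of Higgs doublets as the only chiral zero modes. Only $T^2/D_4$ allows all chiral zero modes to be removed. For $E_7$ and $E_8$ the lowest rank is also 5, and only $T^2/D_6$ reaches it with no chiral zero modes besides doublets. On the annulus and the disc, we show that the $Z_9$ model of Huang, Jiang, Li and Liao has colored zero modes, and that a $Z_n$ model with the intended spectrum exists if and only if $n\ge18$.

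## 1 Introduction

A Grand Unified Theory (GUT) must explain how the unified group is broken and why the Higgs doublets have no light colored partners. In higher dimensions, orbifold projections can do both [2]. With 6-dimensional $N=2$ supersymmetry the bulk contains only the vector multiplet, and the Higgs doublets can be among its zero modes. This was realized for $SU(6)$ in Refs. [3, 4].

Huang, Jiang, Li and Liao applied the idea to $E_6$ [1]. On $S^1/(Z_2\times Z_2')\times S^1/(Z_2\times Z_2')$ they obtained $SU(3)\times SU(2)\times U(1)^3$ with one pair of Higgs doublets. They also proposed a $Z_9$ model on the annulus and the disc with the same gauge group and no chiral zero modes. Their twists commute, so the rank remains 6.

Non-commuting twists can lower the rank. Witten showed that non-abelian Wilson lines break $E_6$ to a rank 5 group containing the Standard Model, and that they can go no further [5]. Hebecker and Ratz studied rank reduction in orbifold GUTs and observed that group theory allows $E_8$ to be broken to exactly the Standard Model [6]. Förste, Nilles and Wingerter reached $SU(3)\times SU(2)\times U(1)^2$ from $E_6$ on $T^2/Z_2$ with a continuous Wilson line [7]. Discrete rank-reducing twists on $T^2/Z_4$ and $T^2/Z_6$ were found for $SU(n)$ in Ref. [8], and have recently been used in $SU(6)$ and $SU(9)$ models [9]. The 17 flat orbifolds are described in Ref. [10]. Braam, Knochel and Reuter surveyed $E_6$ breaking to rank 6 groups on those generated by rotations, and left the ones with mirrors for future work [11]. To our knowledge, it has not been determined whether the minimal rank is compatible with a vector multiplet that leaves only the Higgs doublets.

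In this paper we answer this question by a complete classification. After setting up the constraints in Section 2, we derive three results.

1. Table 1 lists every spectrum without colored chiral zero modes that $E_6$ can give on a flat orbifold, when the gauge group is the Standard Model times $U(1)$ factors. Rank 5 with exactly one Higgs pair occurs only on $T^2/D_4$ and $T^2/D_6$. A spectrum with no chiral zero modes occurs only on $T^2/D_4$, and it has rank 5 (Section 3).
2. No flat two-dimensional orbifold breaks $E_7$ or $E_8$ to exactly the Standard Model. The group $SU(3)\times SU(2)\times U(1)^2$ with no chiral zero modes besides doublets occurs only on $T^2/D_6$, where there is always exactly one Higgs pair (Section 4).
3. The annulus and disc construction of Ref. [1] gives $SU(3)\times SU(2)\times U(1)^3$ without chiral zero modes if and only if $n\geq18$ (Section 5).

Throughout, $G_{SM}=SU(3)_C\times SU(2)_L\times U(1)_Y$ has the usual embedding through $SU(5)\subset SO(10)\subset E_6\subset E_7\subset E_8$. The twists are constant and the background fields vanish. Continuous Wilson lines are included, since they can be absorbed into the twists.

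Our notation is as follows. We write $(\alpha,\beta,\gamma)$ for a diagonal matrix, $\sigma_i$ for the Pauli matrices, and $\zeta=e^{2\pi i/3}$. The dihedral group $D_N$ has order $2N$. Representations are unitary, and a character is a one-dimensional representation. A list of signs such as $[+,-,+]$ gives the values of a character on the generators. For representations $M$ and $M'$ of a group $\Gamma$ we define

$$\langle M,M'\rangle=\dim{\rm Hom}_\Gamma(M,M'),\qquad M\otimes M^*=1\oplus{\rm ad}\,M .$$

## 2 Background of $E_6$ Breaking

The space-time is $M^4\times\mathbb R^2/\Gamma$, where $\Gamma$ is one of the 17 plane crystallographic groups. The linear parts of its elements define a two-dimensional representation $\tau$, whose image is the point group $\Gamma_0$. We put $\epsilon=\det\tau$.

We first describe the gauge twist, for $E_\ell$ with $\ell=6,7,8$. Removing the trivalent node of the Dynkin diagram leaves $SU(3)_C\times SU(2)_L\times U(\ell-3)$. Let $U$ be the defining representation of the last factor. Grading the roots by the coefficient of the removed root gives the standard decomposition (see Ref. [12] for the branching rules)

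$$\begin{aligned}
e_\ell={}&({\bf 8},{\bf 1})\oplus({\bf 1},{\bf 3})\oplus({\bf 1},{\bf 1})\otimes U\otimes U^*\\
&\oplus\Big[({\bf 3},{\bf 2})\otimes U\ \oplus\ (\bar{\bf 3},{\bf 1})\otimes\wedge^2U\ \oplus\ ({\bf 1},{\bf 2})\otimes\wedge^3U\ \oplus\ ({\bf 3},{\bf 1})\otimes\wedge^4U\\
&\qquad\oplus(\bar{\bf 3},{\bf 2})\otimes\wedge^5U\ \oplus\ ({\bf 1},{\bf 1})\otimes U\otimes\wedge^5U\ +\ {\rm c.c.}\Big].
\end{aligned}\tag{1}$$

The dimensions are $20+2\cdot29=78$, $27+2\cdot53=133$ and $36+2\cdot106=248$. The hypercharge acts on $U$ as

$$Y=(\tfrac16,\tfrac16,-\tfrac56),\qquad(\tfrac16,\tfrac16,\tfrac16,-\tfrac56),\qquad\tfrac16\cdot{\bf 1}_5\tag{2}$$

for $E_6$, $E_7$ and $E_8$, respectively.

Consider any automorphism of $e_\ell$ that fixes the generators of $G_{SM}$. The term $({\bf 3},{\bf 2})\otimes U$ is singled out by its Standard Model quantum numbers. The automorphism therefore acts on it through a unitary matrix on $U$ that commutes with $Y$. This term and its conjugate generate $e_\ell$, so the matrix determines the automorphism. Conversely, every such matrix is realized in $U(\ell-3)$. Hence **the gauge twists that preserve $G_{SM}$ are exactly the representations $U$ of $\Gamma$ that commute with $Y$.**

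Next we consider supersymmetry. In 4-dimensional $N=1$ language the bulk contains a vector multiplet $V$ and three adjoint chiral multiplets [13]. Their six real scalars are $A_5$, $A_6$ and the four 6-dimensional scalars. The group $\Gamma$ acts on them through $Spin(6)$, and on $(A_5,A_6)$ by $\tau$. A supercharge survives if and only if this action lies in an $SU(3)$ subgroup. The chiral multiplets then form a three-dimensional representation $S$ with

$$\det S=1,\qquad\tau\subset S\oplus S^*,\tag{3}$$

and every such $S$ is allowed. The number of 4-dimensional supersymmetries is $1+\langle1,S\rangle$. There are three cases.

- For $p1$, $pm$, $pg$ and $cm$, the representation $\tau$ contains 1. So does $S$, and $N=1$ is impossible.
- For $\Gamma_0=D_2,D_3,D_4,D_6$, the constituents of $\tau$ are self-conjugate and inequivalent, so they all occur in $S$. Thus
$$S=\tau\oplus\epsilon .\tag{4}$$
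In the notation of Ref. [1], $\tau$ acts on $(\Sigma_5,\Sigma_6)$ and $\epsilon$ acts on $\Phi$.
- For $\Gamma_0=Z_N$ with $N=2,3,4,6$, we have $\tau=\omega\oplus\omega^{-1}$ for a character $\omega$ of order $N$. After a choice of orientation,
$$S=\omega\oplus W,\qquad\det W=\omega^{-1},\tag{5}$$
where $W$ is any two-dimensional representation with this determinant.

A massless mode is a bounded harmonic function on $\mathbb R^2$, so it is constant. A Standard Model multiplet that appears in Eq. (1) tensored with a representation $M$ therefore has $\langle1,M\rangle$ vector zero modes and $\langle S^*,M\rangle$ chiral zero modes. Define

$$K=\{\text{irreducible constituents of }1\oplus S\oplus S^*\}.\tag{6}$$

The multiplet and its conjugate have no zero modes at all if and only if $M$ contains no member of $K$.

For $E_6$, Eq. (2) gives $U=J\oplus L$ with $\dim J=2$ and $\dim L=1$. Apart from the adjoints of $SU(3)_C$ and $SU(2)_L$, and up to conjugation, the multiplets are accompanied by

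$$\begin{array}{lll}
({\bf 3},{\bf 2})_{1/6}:\ J, & ({\bf 3},{\bf 2})_{-5/6}:\ L, & (\bar{\bf 3},{\bf 1})_{1/3}:\ \det J,\\
(\bar{\bf 3},{\bf 1})_{-2/3}:\ J\otimes L, & ({\bf 1},{\bf 2})_{-1/2}:\ \delta\equiv L\det J, & ({\bf 1},{\bf 1})_{1}:\ J\otimes L^{-1},\\
({\bf 1},{\bf 1})_0:\ 1\oplus1\oplus{\rm ad}\,J. & &
\end{array}\tag{7}$$

Since $U$ is reducible, the rank is at least 5, which is the bound of Ref. [5].

We call a twist *admissible* if it leaves $N=1$ supersymmetry, the gauge group $G_{SM}$ times $U(1)$ factors, and no colored chiral zero mode. For $E_6$ this is equivalent to the following constraints:

(a) $S$ does not contain 1;

(b) $U$ and $\wedge^2U$ contain no member of $K$;

(c) $\delta\neq1$;

(d) no irreducible summand of $U$ is repeated.

There are then $\langle S\oplus S^*,\delta\rangle$ doublets and $\langle S,U\otimes U^*\rangle$ singlets of $SU(3)\times SU(2)$ among the chiral zero modes. Two types of solution are possible.

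- **Rank 6.** Here $U=a\oplus b\oplus c$ with distinct characters, and (b) says that $a,b,c,ab,bc,ca\notin K$.
- **Rank 5.** Here $J$ is irreducible, and (b) says that $J,\ J\otimes L,\ L,\ \det J\notin K$.

We will use the little group description of the irreducible representations of $\Gamma$ [14]. The characters of the translation subgroup that occur, called weights, form one orbit of $\Gamma_0$. The stabilizer of a weight acts on the weight space by an irreducible projective representation. In particular, the dimension of the representation divides $|\Gamma_0|$. A weight space has dimension 1 if the stabilizer acts projectively through a cyclic group. It always has dimension at most 2, because $\Gamma_0$ has a cyclic subgroup of index at most 2.

Two elementary facts are also needed.

(i) A $2\times2$ matrix whose square is 1 has determinant $+1$ if it is scalar and $-1$ otherwise.

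(ii) Suppose the character group of $\Gamma$ is $Z_2^3$. In an admissible rank 6 twist, $a,b,c$ form a basis of it. Hence $a,b,c,ab,bc,ca,\delta$ are its seven non-trivial elements.

## 3 $E_6$ Breaking on $M^4\times\mathbb R^2/\Gamma$

The classification is given in Table 1 and derived in Sections 3.1 and 3.2. We use the standard presentations of the plane groups [15], and count twists up to equivalence of representations.

**Table 1.** The chiral zero modes of all admissible $E_6$ twists. Here $H=H_u+H_d$ is a pair of Higgs doublets, $N_0$ is a gauge singlet, and $N_\pm$ are oppositely charged singlets of $SU(3)\times SU(2)$. A dash means that there is no admissible twist.

| $\Gamma$ | $SU(3)\times SU(2)\times U(1)^3$ | $SU(3)\times SU(2)\times U(1)^2$ |
|---|---|---|
| $p1,\ pm,\ pg,\ cm$ | – | – |
| $p3,\ p6,\ pmg,\ pgg,\ p3m1$ | – | – |
| $p2$ ($T^2/Z_2$) | $H$ | – |
| $pmm$ (the orbifold of Ref. [1]) | $H$ | – |
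| $cmm$ | – | $H+N_0$ |
| $p4$ ($T^2/Z_4$) | – | $H+N_0$, $\ 2H_u+N_0$ or $2H_d+N_0$ |
| $p31m$ | – | $H+2N_0+({\bf 1},{\bf 1})_{1}+({\bf 1},{\bf 1})_{-1}$ |
| $p4g$ | $H+N_++N_-$ | $H+N_0$ |
| $p4m$ ($T^2/D_4$) | $H$ | $H$, or no chiral zero mode |
| $p6m$ ($T^2/D_6$) | – | $H$ |

### 3.1 Orbifolds with Dihedral Point Group

Here $S=\tau\oplus\epsilon$ is real. There is one Higgs pair if $\delta$ occurs in $S$, and there are no doublets otherwise. For $\Gamma_0=D_2$, the set $K$ is the group of the four characters of $D_2$. For $D_3$, $D_4$ and $D_6$ it is $\{1,\epsilon,\tau\}$.

**The group $pmm$.** This is the product of two infinite dihedral groups. Its character group is $Z_2^4$, and the quotient by $K$ is $Z_2^2$.

At rank 6, constraint (b) places $a,b,c$ in the three non-trivial cosets of $K$. Then $\delta\in K$, and (c) gives one Higgs pair. There are no singlets, since $a/b=ab\notin K$ and similarly for the other ratios. There are $4^3\cdot\frac34=48$ such twists, and the gauge-Higgs model of Ref. [1] is one of them.

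An irreducible $J$ is a two-dimensional representation of one factor times a character of the other. By (i), $\det J$ is $-1$ on both reflections of the first factor and $+1$ on those of the second. So $\det J\in K$, and rank 5 is excluded.

**The groups $pmg$, $pgg$ and $cmm$.** Their presentations, with two distinguished half-turns $h_1,h_2$, are

$$\begin{array}{lll}
pmg:& m^2=h_1^2=h_2^2=1,\quad mh_1h_2=h_1h_2m, &\\
pgg:& h_1^2=h_2^2=1, & h_1=g_1g_2,\ \ h_2=g_1g_2^{-1},\\
cmm:& m_1^2=m_2^2=h_1^2=h_2^2=(m_1h_1m_2h_1)^2=1, & h_2=m_1m_2 .
\end{array}\tag{8}$$

Each group has eight characters, and $K$ consists of the four that agree on $h_1$ and $h_2$. If $a,b\notin K$ then $ab\in K$, which excludes rank 6. At rank 5, the condition $\det J\notin K$ and fact (i) require exactly one of $h_1,h_2$ to be scalar in $J$.

For $pmg$, the reflection $m$ then commutes with the other half-turn. For $pgg$, $g_1$ is then proportional to $g_2^{\pm1}$. In both cases $J$ is reducible, so there is no admissible twist.

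For $cmm$, a scalar $h_1$ also makes $J$ reducible. So $m_2=\pm m_1$ and $(m_1h_1)^4=1$ in $J$, and irreducibility gives

$$J(m_1,m_2,h_1)=(\sigma_3,\pm\sigma_3,\sigma_1),\qquad{\rm ad}\,J=[+,+,-]\oplus[-,-,+]\oplus[-,-,-].\tag{9}$$

Any $L\notin K$ other than $\det J$ is allowed, and it gives a non-trivial $\delta\in K$. Only the summand $[-,-,+]=\epsilon$ of ${\rm ad}\,J$ lies in $K$. The spectrum is $H+N_0$.

**The group $p3m1$.** It is generated by three mutually conjugate reflections, so its only characters are $1$ and $\epsilon$. Both lie in $K$, and there is no allowed $L$.

**The group $p31m$.** The relations are $r^3=m^2=(r^{-1}mrm)^3=1$. The characters are $\chi^j\epsilon^e$, where $\chi(r)=\zeta$ and $\chi(m)=1$. At rank 6, constraint (b) forces $a,b,c$ to have the same non-zero $j$. Only two characters have a given $j$, so (d) fails.

At rank 5, $r$ is not scalar in $J$. The rotation subgroup $p3$ has no two-dimensional irreducible representation. So $J$ restricts to two distinct characters of $p3$, which $m$ exchanges. This gives $J=\tau\otimes\chi^i$, and $J\notin K$ requires $i=\pm1$. The conditions $L\notin K$ and $J\otimes L\neq\tau$ give $L=\chi^i\epsilon^e$. Then $\delta=\epsilon^{1+e}$, so $e=0$. Finally, ${\rm ad}\,J=\tau\oplus\epsilon$ and $J\otimes L^{-1}=\tau$, which gives the entry in Table 1.

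**The group $p4g$.** The relations are $r^4=m^2=(r^{-1}mrm)^2=1$. The characters are $\chi^j\epsilon^e$, where $\chi(r)=i$ and $\chi(m)=1$. At rank 6, the three exponents $j$ and their pairwise sums must be non-zero modulo 4. Together with (c) and (d), this leaves

$$U=\chi^{\pm1}\oplus\chi^{\pm1}\epsilon\oplus\chi^2,\qquad\delta=\epsilon .\tag{10}$$

The ratio of the first two summands is $\epsilon$, which gives $N_\pm$.

At rank 5, the involution $r^{-1}mrm$ has determinant 1 in $J$, so it is $\pm1$. Irreducibility requires $r$ and $m$ to anticommute. Hence $J=\tau$ or $\tau\otimes\chi$, and only the second is allowed. We have $\tau\otimes\chi^2\cong\tau$, so (b) and (c) give $L=\chi^2$ and $\delta=\epsilon$. The representation ${\rm ad}\,J={\rm ad}\,\tau$ is the sum of the three non-trivial characters of $D_4$, so it contains $\epsilon$ once. Also $J\otimes L^{-1}\cong J\neq\tau$. The spectrum is $H+N_0$.

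**The group $p4m$.** It is generated by three reflections with

$$(s_0s_1)^4=(s_1s_2)^4=(s_0s_2)^2=1 .\tag{11}$$

Its character group is $Z_2^3$, and $\epsilon=[-,-,-]$. At rank 6, fact (ii) shows that a twist is admissible exactly when $a,b,c$ form a basis with $\delta=\epsilon$. The spectrum is $H$.

At rank 5, $s_1$ is not scalar in $J$, because $s_0$ and $s_2$ commute. If neither $s_0$ nor $s_2$ were scalar, $\det J$ would equal $\epsilon$. If both were scalar, $J$ would be reducible. Hence

$$J(s_0,s_1,s_2)=(\sigma_3,\sigma_1,\pm1)\quad\text{or}\quad(\pm1,\sigma_1,\sigma_3).\tag{12}$$

The two forms are related by $s_0\leftrightarrow s_2$, so we consider the first. It has $\det J=[-,-,+]$. The reflection $s_2$ is scalar in $J$ and in $J\otimes L^{\pm1}$, so none of these equals $\tau$. It acts trivially on ${\rm ad}\,J$, so ${\rm ad}\,J$ contains neither $\tau$ nor $\epsilon$. There are thus no singlets, and $L$ can be any of the five characters other than $1$, $\epsilon$ and $\det J$.

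The choice $L=[+,+,-]$ gives $\delta=\epsilon$ and the spectrum $H$. The other four choices give no chiral zero mode. In total there are 4 twists of the first kind and 16 of the second.

**The group $p6m$.** It is generated by three reflections with

$$(s_0s_1)^3=(s_1s_2)^6=(s_0s_2)^2=1 .\tag{13}$$

Only two characters lie outside $K$, namely $\eta=[-,-,+]$ and $\eta\epsilon$. This excludes rank 6.

If $\det J=\eta\epsilon$, then $s_0$ and $s_1$ are scalar and $J$ is reducible. So $\det J=\eta$, which means that $s_2=\pm1$ while $s_0,s_1$ generate the two-dimensional irreducible representation of $D_3$. We call these two representations $J_\pm$. Constraint (c) gives $L=\eta\epsilon$ and $\delta=\epsilon$. The argument with $s_2$ used for $p4m$ shows that (b) holds and that there are no singlets. There are two twists, both with spectrum $H$.

### 3.2 The Orbifolds $T^2/Z_N$

Now $S=\omega\oplus W$, and we must also run over $W$. All weight spaces are one-dimensional. So a two-dimensional irreducible representation has two weight lines, which a generator of $Z_N$ exchanges.

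**The group $p2$.** Every half-turn is off-diagonal in a two-dimensional irreducible representation, so all such representations have determinant $\omega$. Thus $\det J\in K$, and rank 5 is excluded. In the $N=2$ theory, the rank reduction of Ref. [7] therefore always leaves color triplets.

The character group is $Z_2^3$. At rank 6, fact (ii) shows that $\delta$ is the only non-trivial character that may lie in $K$. So $\delta=\omega$. If $W$ were reducible, (a) would make its summands differ from both $1$ and $\omega$, which is not allowed. Any irreducible $W$ is allowed, and the spectrum is $H$.

**The group $p3$.** Only rank 6 is possible. We write the character group $Z_3^2$ additively. It has four lines through the origin, and $K$ contains the line through $\omega$. Constraints (b) and (d) put $a,b,c$ on three different lines. The lines other than those of $a$ and $b$ are generated by $a+b$ and $a-b$. By (c), either $c=\pm(a-b)$, or $c=a+b$ and then $a+c=b-a$. In both cases $a,b,c$ and their pairwise sums meet all four lines, so (b) fails.

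**The group $p4$.** It is generated by two quarter-turns with $x^4=y^4=(xy)^2=1$. Its characters are generated by $\omega$ and $\nu$, with $\omega(x)=\omega(y)=i$ and $\nu=[+,-]$. In a two-dimensional irreducible representation, $x$ and $y$ are off-diagonal and $xy$ is not scalar. This leaves two representations, which are the blocks found in Ref. [8]:

$$J(x,y)=(i\sigma_1,\sigma_2)\ \text{ with }\ \det J=\nu,\qquad J(x,y)=(\sigma_1,i\sigma_2)\ \text{ with }\ \det J=\omega^2\nu .\tag{14}$$

Both have ${\rm ad}\,J=\omega^2\oplus\nu\oplus\omega^2\nu$. Neither has determinant $\omega^{-1}$, so $W$ is reducible. Constraint (a) leaves three choices:

| $S$ | Characters outside $K$ | $\delta$ at rank 5 |
|---|---|---|
| $\omega\oplus\omega\oplus\omega^2$ | $\nu,\ \omega\nu,\ \omega^2\nu,\ \omega^3\nu$ | $\omega,\ \omega^2$ or $\omega^3$ |
| $\omega\oplus\nu\oplus\omega^3\nu$ | $\omega^2,\ \omega^2\nu$ | $\nu$ |
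| $\omega\oplus\omega\nu\oplus\omega^2\nu$ | $\omega^2,\ \nu$ | $\omega^2\nu$ |

Rank 6 fails in the first row because $ab\in K$, and in the other rows by (d). At rank 5, $\det J$ and $L$ lie in the second column and have a non-trivial product, which gives the third column. There are always two doublets. They have equal hypercharges when $\delta=\omega^{\pm1}$, and opposite hypercharges otherwise. In every row $\langle S,{\rm ad}\,J\rangle=1$, so there is one $N_0$.

**The group $p6$.** The relations are $x^2=y^3=(xy)^6=1$, and the characters are the powers of $\omega$. In a two-dimensional irreducible representation, $x=\sigma_1$ and $y$ is diagonal with two distinct cube roots of unity. This gives three representations

$$J_j=J_0\otimes\omega^j,\qquad J_0(y)=(\zeta,\zeta^2),\qquad\det J_j=\omega^{3+2j},\qquad j\in Z_3 .\tag{15}$$

The choices for $W$ are $\omega^2\oplus\omega^3$, $\omega\oplus\omega^4$ and $J_1$. The sets of characters outside $K$ are, respectively,

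$$\emptyset,\qquad\{\omega^3\},\qquad\{\omega^2,\omega^3,\omega^4\}.\tag{16}$$

Rank 6 fails because $\omega^2\omega^4=1$. At rank 5 we need $\det J=\omega^3$, so $J=J_0$. Constraint (c) then requires $W=J_1$ and $L=\omega^{\pm2}$. But $J\otimes L=J_{\mp1}$ lies in $K$, so there is no admissible twist.

This completes the derivation of Table 1.

### 3.3 Rank 5 Models

We now write three of the models explicitly. As in Ref. [1], a twist can be displayed as an element $(+1,+1,+1)\otimes(\alpha,\alpha,\alpha^{-2})\otimes M$ of $SU(3)_C\times SU(3)_L\times SU(3)_R$. It acts on $U$ as the complex conjugate of $\alpha M$.

**Model I.** The extra space is the triangle $T^2/D_4$, given by $0\le z\le y\le\pi R/2$. The reflections are

$$s_0:\ y\to\pi R-y,\qquad s_1:\ y\leftrightarrow z,\qquad s_2:\ z\to-z .\tag{17}$$

The multiplets $(\Sigma_5,\Sigma_6)$ transform as a vector, and $\Phi$ is odd under all three reflections. We choose

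$$\begin{aligned}
R_{s_0}&=(+1,+1,+1)\otimes(-1,-1,+1)\otimes(-1,+1,-1),\\
R_{s_1}&=(+1,+1,+1)\otimes(-1,-1,+1)\otimes\begin{pmatrix}0&-1&0\\-1&0&0\\0&0&-1\end{pmatrix},\\
R_{s_2}&=(+1,+1,+1)\otimes(-1,-1,+1)\otimes(-1,-1,+1).
\end{aligned}\tag{18}$$

This corresponds to $J=(\sigma_3,\sigma_1,+1)$ and $L=[+,+,-]$. The zero modes are the $N=1$ vector multiplets of $SU(3)\times SU(2)\times U(1)^2$ and one Higgs pair from $\Phi$. Neither $\Sigma_5$ nor $\Sigma_6$ has a zero mode, so the rank is reduced without a Wilson line modulus.

The matrices $R_{s_2}$, $R_{s_0}$ and $R_{s_1}R_{s_0}R_{s_1}$ equal the matrices $P^y=P^z$, $P^{y'}$ and $P^{z'}$ of the gauge-Higgs model in Ref. [1]. Model I is therefore that model on a square, folded along the diagonal. The fold removes one $U(1)$ and keeps both doublets.

The symmetries on the branes follow from restricting Eq. (7) to the local reflections. They are listed in Table 2.

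**Table 2.** The 4-dimensional supersymmetry and the gauge symmetry on the branes of Model I.

| Brane position | SUSY | Gauge symmetry |
|---|---|---|
| $(0,0)$ | $N=1$ | $SU(5)\times U(1)^2$ |
| $(\pi R/2,0)$ | $N=1$ | $SU(5)\times U(1)^2$ |
| $(\pi R/2,\pi R/2)$ | $N=1$ | $SU(5)\times U(1)_X$ |
| $z=0$, $\ y=z$, $\ y=\pi R/2$ | $N=2$ | $SO(10)\times U(1)$ |

**Model II.** The extra space is the triangle $T^2/D_6$, with angles $\pi/2$, $\pi/3$ and $\pi/6$. We choose

$$U(s_0)=\begin{pmatrix}0&1&0\\1&0&0\\0&0&1\end{pmatrix},\qquad U(s_1)=\begin{pmatrix}0&\zeta&0\\\zeta^2&0&0\\0&0&1\end{pmatrix},\qquad U(s_2)=(+1,+1,-1).\tag{19}$$

This is $J_+\oplus\eta\epsilon$, and the zero modes are the same as in Model I.

**Model III.** On the triangle of Model I, we keep $R_{s_1}$ and take

$$R_{s_0}=(+1,+1,+1)\otimes(+1,+1,+1)\otimes(+1,-1,-1),\qquad R_{s_2}=1 .\tag{20}$$

Now $L=[-,+,+]$ and $\delta=[+,-,+]$. The zero modes are the $N=1$ vector multiplets of $SU(3)\times SU(2)\times U(1)^2$ and nothing else.

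In Models I and II, matter can be added as in the $SU(6)$ model of Ref. [3]. At the corner fixed by $s_0$ and $s_1$, the character $L$ is trivial. The local gauge group is therefore the Georgi-Glashow $SU(5)$ times the $U(1)_X$ generated by $X=(1,1,0)$ on $U$. Both $\det J$ and $\delta$ restrict to $\epsilon$ at this corner. So $\Phi$ has non-vanishing components ${\bf 5}_{-2}\oplus\bar{\bf 5}_{2}$ there, of which only the doublets have zero modes.

We place three families ${\bf 10}_1\oplus\bar{\bf 5}_{-3}\oplus{\bf 1}_5$ at this corner. These are the charges of a ${\bf 16}$ of $SO(10)$, so each family is anomaly free. Since $\Phi$ transforms homogeneously under gauge transformations, the local couplings

$${\bf 10}_1\,{\bf 10}_1\,\Phi_{{\bf 5}_{-2}},\qquad{\bf 10}_1\,\bar{\bf 5}_{-3}\,\Phi_{\bar{\bf 5}_{2}},\qquad\bar{\bf 5}_{-3}\,{\bf 1}_5\,\Phi_{{\bf 5}_{-2}}\tag{21}$$

are allowed. The massless fields are those of the Minimal Supersymmetric Standard Model, three right-handed neutrinos, and a vector multiplet for $B-L=(4Y+X)/5$.

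## 4 $E_7$ and $E_8$ Breaking on $M^4\times\mathbb R^2/\Gamma$

For $E_7$, Eq. (2) makes $U$ reducible. For $E_8$, the gauge group can be exactly $G_{SM}$ only if $U$ is irreducible of dimension 5. This is impossible, because 5 does not divide $|\Gamma_0|$. The breaking allowed by group theory [6] thus has no realization on a flat two-dimensional orbifold, and the rank is at least 5 for both groups.

In an admissible rank 5 twist, $U$ has two irreducible summands. Their dimensions are $3+1$ for $E_7$, and $4+1$ or $3+2$ for $E_8$.

**The splitting $4+1$.** Let $B$ be irreducible of dimension 4. We show that $\wedge^2B$ contains a member of $K$, so that colored zero modes are unavoidable. The point group is $Z_4$, $D_2$, $D_4$ or $D_6$, so $\Gamma$ contains a half-turn $h$. Let $k$ be a weight of $B$. The translation-invariant part of $\wedge^2B$ is a representation of $\Gamma_0$, and we first find a vector in it that is odd under $h$.

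If $k\neq k^{-1}$, take a non-zero $v$ of weight $k$. Then $v\wedge hv$ is such a vector.

If $k=k^{-1}$, the orbit of $k$ has at most three elements. Weight spaces have dimension at most 2, so there are two weights, each with a two-dimensional weight space. In $p6m$ the three weights of order 2 form one orbit, and for $Z_4$ and $D_2$ the stabilizer would be cyclic. Hence $\Gamma_0=D_4$, and the stabilizer is a $D_2$ containing $-1$. If $h$ were scalar on the weight space, the stabilizer would act projectively through a cyclic group. So $h$ has determinant $-1$ there, and the exterior square of the weight space gives the required vector.

For $Z_4$, $D_2$ and $D_4$, every irreducible representation that is odd under $h$ is a constituent of $\tau$, and the claim follows.

For $D_6$, let $y$ be a rotation of order 3 with the same center as $h$. The orbit of $k$ has size 2 or 4, so $y$ fixes $k$. Only three weights are fixed by $y$, so the orbit has size 2 and the weight spaces have dimension 2. The rotation $y$ is not scalar on them, since otherwise the stabilizer would again act through a cyclic group. We may therefore choose $v$ with $yv=\zeta^{\pm1}v$. Then $v\wedge hv$ is odd under $h$ and is an eigenvector of $y$ with eigenvalue different from 1. The only irreducible representation of $D_6$ containing such a vector is $\tau$. This proves the claim.

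**The splittings $3+1$ and $3+2$.** Write $U=F\oplus L$ or $U=F\oplus J$, with $F$ irreducible of dimension 3. Put $\lambda=L$ or $\lambda=\det J$, respectively. In Eq. (1), the characters $\lambda$ and $\det U=\lambda\det F$ accompany colored multiplets, and $\det F$ accompanies a doublet. So we need

$$\lambda\notin K,\qquad\lambda\det F\notin K,\qquad\det F\neq1 .\tag{22}$$

The representation $F$ has three distinct weights, which any rotation of order 3 permutes cyclically. Such a rotation has determinant 1 in $F$. Moreover, the translation-invariant part of $F\otimes F^*$ is the permutation representation of $\Gamma_0$ on the three weights. Since 3 divides $|\Gamma_0|$, there are five groups to consider.

- The group $p3$ is generated by rotations of order 3, so $\det F=1$ and Eq. (22) fails.
- For $p6$, we must have $\det F=\omega^3$. No two characters in Eq. (16) differ by $\omega^3$, so Eq. (22) fails.
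- For $p3m1$, every character lies in $K$, so Eq. (22) fails.
- For $p31m$, the permutation representation is $1\oplus\tau$, so a singlet zero mode is always present.
- For $p6m$, both $\lambda$ and $\lambda\det F$ lie in $\{\eta,\eta\epsilon\}$, so $\det F=\epsilon$.

It remains to treat $p6m$. The stabilizer of a weight of $F$ is a $D_2$ containing $-1$, so the weights are the three characters of order 2. There are four possible $F$, one for each character of the stabilizer. One of them is the reflection representation $F_0$ of the permutation group $S_4$, defined by

$$s_0\mapsto(12),\qquad s_1\mapsto(23),\qquad s_2\mapsto(34),\qquad\det F_0=\epsilon .\tag{23}$$

Its products with the four characters of $\Gamma$ have different determinants, so they exhaust the possibilities. Thus $F=F_0$. In Section 3.1 we showed that $\det J\notin K$ forces $J=J_\pm$. The only candidates are therefore

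$$E_7:\ \ U=F_0\oplus\eta\ \ \text{or}\ \ F_0\oplus\eta\epsilon,\qquad\qquad E_8:\ \ U=F_0\oplus J_\pm .\tag{24}$$

To find their zero modes, we expand Eq. (1). Apart from the two trivial representations that give $U(1)^2$, four kinds of term occur.

1. *$F_0$ or $F_0^*$ times a character or times $J_\pm$.* The weights of $F_0$ form an orbit of size 3, while those of the other factor form a smaller orbit. These terms contain no translation-invariant vector, and hence no member of $K$.
2. *$J_\pm$ times a character, or ${\rm ad}\,J_\pm$.* These contain no member of $K$, by the argument with $s_2$ in Section 3.1.
3. *${\rm ad}\,F_0$.* Its translation-invariant part is the permutation representation with the trivial summand removed. This is irreducible of dimension 2 and even under the half-turn, so it is not in $K$.
4. *The characters $\lambda$, $\lambda\epsilon$ and $\det F_0=\epsilon$.* Only the last lies in $K$. It occurs once, in $\wedge^3U$.

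Each twist in Eq. (24) therefore gives the $N=1$ theory with gauge group $SU(3)\times SU(2)\times U(1)^2$ and exactly one Higgs pair from $\Phi$. No other twist of $E_7$ or $E_8$ gives this gauge group with only doublets, or with nothing, in the chiral sector.

## 5 $E_6$ Breaking on $M^4\times A^2$ and $M^4\times D^2$

We use the set-up of Ref. [1]. The group $Z_n$ rotates the annulus $A^2$ or the disc $D^2$ by $\omega=e^{2\pi i/n}$. The chiral multiplets $\Sigma$, $\Phi$ and $\Phi^c$ acquire the phases $\omega^{-1}$, $\omega^{-1}$ and $\omega^2$, and the zero modes are the invariant constant modes. The gauge twist is

$$R_\Omega=(+1,+1,+1)\otimes(\omega^{n_1},\omega^{n_1},\omega^{n_2})\otimes(\omega^{n_3},\omega^{n_4},\omega^{n_5}),\tag{25}$$

with $2n_1+n_2\equiv n_3+n_4+n_5\equiv0$ modulo $n$.

Here $K=\{1,\omega^{\pm1},\omega^{\pm2}\}$. For $n>2$, the zero modes are just the vector multiplets of $SU(3)\times SU(2)\times U(1)^3$ if and only if

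$$n_1-n_2,\quad n_j-n_{j'},\quad n_i+n_j\ \not\equiv\ 0,\pm1,\pm2\pmod n\tag{26}$$

for $i=1,2$ and distinct $j,j'=3,4,5$.

Constraint (g) of Ref. [1] excludes the values $0$, $1$ and $n-2$ for $|n_i+n_j|$. The representation $({\bf 3},\bar{\bf 3},\bar{\bf 3})$ has the opposite phases, so $n-1$ and $2$ must be excluded as well. This affects the $Z_9$ model, which has $(n_1,\dots,n_5)=(2,5,0,3,6)$. For each $i$, the sums $n_i+n_j$ take the values $2,5,8$ modulo 9. The eigenvalues $\omega$ and $\omega^{-2}$ therefore both occur on $({\bf 3},\bar{\bf 3},\bar{\bf 3})$. Each of $\Sigma$, $\Phi$ and $\Phi^c$ has zero modes in $({\bf 3},{\bf 2})\oplus({\bf 3},{\bf 1})$.

To find the allowed values of $n$, we use Kac's classification of automorphisms of finite order [16]. It states that an inner automorphism with $R_\Omega^n=1$ is conjugate to one that multiplies the root vector of the $i$-th node of the extended Dynkin diagram by $\omega^{k_i}$, where

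$$k_i\in\mathbb Z_{\geq0},\qquad\sum_{i=0}^6a_ik_i=n .\tag{27}$$

The nodes with $k_i=0$ form the Dynkin diagram of the unbroken semisimple algebra. For $E_6$, the mark $a_i$ is 3 at the center, 2 at its three neighbors and 1 at the three ends. The marks add up to 12.

For $SU(3)\times SU(2)$, exactly three of the $k_i$ vanish. We claim that the marks of these nodes add up to at most 6. This is clear if the center is not among them. If it is, only one of its neighbors can be among them, since otherwise the three nodes would be connected. The sum is then at most $3+2+1$.

The other four nodes thus have marks adding up to at least 6. Each of them has $k_i\geq3$, because an eigenvalue $\omega$ or $\omega^2$ on the adjoint representation produces a chiral zero mode. Equation (27) gives

$$n\geq18 .\tag{28}$$

Conversely, for every $n\geq18$ we can take

$$R_\Omega=(+1,+1,+1)\otimes(\omega^2,\omega^2,\omega^{-4})\otimes(\omega,\omega^7,\omega^{-8}).\tag{29}$$

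The integers in Eq. (26) then have absolute values in $\{3,6,9,12,15\}$, all of which lie between $3$ and $n-3$. So the constraints hold, and the simplest model of this kind has $Z_{18}$ symmetry.

## 6 Discussion and Conclusion

Our classification concerns the tree-level zero modes of the bulk multiplet for constant twists. It does not cover brane Higgs fields, non-standard embeddings of $G_{SM}$, or magnetized backgrounds such as those of Ref. [17]. In the rank 5 models, one extra $U(1)$ remains to be broken, for example by a pair of charged singlets on a brane. The couplings in Eq. (21) obey the minimal $SU(5)$ mass relations, which would have to be corrected in a realistic model. We have not studied gauge coupling thresholds, supersymmetry breaking, the $\mu$ term or proton decay.

To summarize, we have determined all admissible breakings of the 6-dimensional $N=2$ supersymmetric $E_6$ theory on flat orbifolds. The rank cannot be lowered without colored zero modes on the orbifold of Ref. [1], or on $T^2/Z_2$, $T^2/Z_3$ and $T^2/Z_6$. On $T^2/Z_4$ a singlet always remains. The triangles $T^2/D_4$ and $T^2/D_6$ are the only flat orbifolds that give the minimal rank with exactly one Higgs pair, and $T^2/D_6$ alone does so for $E_7$ and $E_8$. The chiral zero modes of $E_6$ can be removed completely on $T^2/D_4$ at rank 5, and on the annulus or the disc at rank 6 precisely when $n\geq18$.
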